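# Doubling Dual Hahn Polynomials: A Short Proof of the Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oste and Van der Jeugt showed that there are exactly three dual Hahn doubles, that is, pairs of two-term relations linking two sets of dual Hahn polynomials. We give a proof without case analysis. A comparison of coefficients shows that every double splits a fixed cubic polynomial into a linear and a quadratic factor. The three doubles are the three choices of the linear factor. No form is assumed for the unknown coefficients or for the change of variable, and the only result quoted in the proof is the three-term recurrence relation.

## 1 Introduction

Consider the following matrix of order $2N+1$, which is two-diagonal (tridiagonal with zero diagonal):

$$
\begin{pmatrix}
0&\gamma+1\\
N&0&1\\
&N+\delta&0&\gamma+2\\
&&N-1&0&2\\
&&&\ddots&\ddots&\ddots\\
&&&&1&0&N\\
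&&&&&\delta+1&0
\end{pmatrix}. \tag{1.1}
$$

For $\gamma=\delta=-\frac12$ it is half the Sylvester–Kac matrix. Oste and Van der Jeugt [5] obtained its eigenvalues, $0$ and $\pm\sqrt{k(k+\gamma+\delta+1)}$ for $k=1,\dots,N$, by combining two sets of dual Hahn polynomials into a "double". Their main result [5, Theorem 1] is that exactly three such doubles exist.

The number three can already be seen in (1.1). The products of opposite off-diagonal entries are, alternately,

$$-(n+\gamma+1)(n-N),\qquad -(n+1)(n-N-\delta).$$

So the cubic $(n+\gamma+1)(n-N)(n-N-\delta)$ gives two of its factors to the first product and one to the second. We shall show that every double arises from such a splitting.

What was known before? The proof in [5] distributes the linear factors of two recurrence coefficients over four unknown functions. It then examines twelve combinations, and the three that survive are confirmed separately. Crampé, Morey, Vinet and Zaimi [3] later classified such relations for the finite families of the Askey scheme. They assume that the variable $x$ is shifted by $0$ or $\pm1$. Their criterion is that two expressions, each containing a product of $n$ quotients of recurrence coefficients, be equal and independent of $n$.

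Our tools are classical. The monic form of a double is Chihara's pair of relations between orthogonal polynomials and their kernel polynomials [1, Chapter I], which also underlies the discrete-time Toda lattice [6]. Its relevance to doubles is pointed out in [3, 5], and the idea of factoring recurrence coefficients is taken from [5]. What we add is the observation that the standard comparison of subleading coefficients *forces* the monic coefficients to be polynomials in $n$. A degree count then replaces the search through cases.

In Section 2 we construct the three doubles by a single computation. In Section 3 we prove that there are no others. Section 4, which is not needed for that proof, applies the same argument directly to finite matrices.

## 2 Introductory example

Let $N$ be a positive integer, and let $\gamma,\delta>-1$ or $\gamma,\delta<-N$. With $\lambda(x)=x(x+\gamma+\delta+1)$, the dual Hahn polynomials are

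$$R_n(\lambda(x);\gamma,\delta,N)={}_3F_2\left(\begin{matrix}-n,\,-x,\,x+\gamma+\delta+1\\ \gamma+1,\,-N\end{matrix};1\right),\qquad n=0,\dots,N. \tag{2.1}$$

For $0\le n<N$ they satisfy [4, equation (9.6.3)]

$$\lambda(x)R_n=A(n)R_{n+1}-\bigl(A(n)+C(n)\bigr)R_n+C(n)R_{n-1}, \tag{2.2}$$

where $A(n)=(n+\gamma+1)(n-N)$ and $C(n)=n(n-\delta-N-1)$. Put

$$(p,q,r)=(\gamma+1,\,-N,\,-N-\delta),\qquad y=\lambda(x)+pq,\qquad P_n=(p)_n(q)_nR_n, \tag{2.3}$$

where $(p)_n=p(p+1)\cdots(p+n-1)$. Note that $pqr\ne0$. Now $P_0=1$, $P_1=y$, and (2.2) becomes

$$P_{n+1}=\bigl(y+B(n)\bigr)P_n-nf(n-1)P_{n-1}, \tag{2.4}$$

with

$$B(n)=n(2n+p+q+r-1),\qquad f(n)=(n+p)(n+q)(n+r).$$

This recurrence defines monic polynomials $P_n(y;p,q,r)$ for every $n\ge0$ and all values of the parameters, and they are symmetric in $p,q,r$. Both facts reflect the known identification with continuous dual Hahn polynomials; see [2, Section 4].

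Following [1], suppose that $P_n$ and $K_n$ are any monic polynomials of degree $n$ such that

$$P_{n+1}-g_nP_n=(y-\kappa)K_n,\qquad K_{n+1}-h_{n+1}K_n=P_{n+1}, \tag{2.5}$$

and put $h_0=0$. Substituting each relation in the other gives

$$P_{n+1}=(y-\kappa+g_n+h_n)P_n-g_{n-1}h_nP_{n-1}, \tag{2.6}$$

$$K_{n+1}=(y-\kappa+g_n+h_{n+1})K_n-g_nh_nK_{n-1}, \tag{2.7}$$

where the last terms are absent for $n=0$. Moreover, any choice of $g_n$, $h_n$, $\kappa$ defines such polynomials through (2.5), starting from $P_0=K_0=1$.

For our example, let $(u,v,w)$ be any ordering of $(p,q,r)$, and choose

$$g_n=(n+u)(n+v),\qquad h_n=n(n+w-1),\qquad \kappa=uv. \tag{2.8}$$

Writing $\hat B$, $\hat f$ for the functions belonging to the triple $(u+1,v+1,w)$, we have

$$
\begin{aligned}
g_n+h_n-\kappa&=B(n), & g_{n-1}h_n&=nf(n-1),\\
g_n+h_{n+1}-\kappa&=\hat B(n)+w,\qquad & g_nh_n&=n\hat f(n-1).
\end{aligned}
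$$

Thus (2.6) and (2.7) are both of the form (2.4), which proves the following.

**Proposition 1.** *With the coefficients (2.8), the relations (2.5) hold for all $n\ge0$ with $P_n=P_n(y;p,q,r)$ and $K_n=P_n(y+w;u+1,v+1,w)$.*

To return to the normalization (2.1), mark all data of the second set with a hat, so that $\hat y=\hat\lambda(\hat x)+\hat p\hat q=y+w$. With $c_n=(\hat p)_n(\hat q)_n/\bigl((p)_n(q)_n\bigr)$, the relations read

$$
\begin{aligned}
A(n)R_{n+1}-(n+u)(n+v)R_n&=(y-uv)\,c_n\hat R_n,\\
c_{n+1}\hat R_{n+1}-(n+1)(n+w)\frac{c_n}{A(n)}\hat R_n&=R_{n+1},
\end{aligned} \tag{2.9}
$$

whenever the polynomials in them are defined. The three choices of $w$ give the following data.

| | $w$ | $(\hat p,\hat q,\hat r)$ | $\hat x$ | $y-uv$ | $c_n$ |
|---|---|---|---|---|---|
| I | $r$ | $(p+1,q+1,r)$ | $x-1$ | $x(x+\gamma+\delta+1)$ | $(n+p)(n+q)/(pq)$ |
| II | $p$ | $(p,q+1,r+1)$ | $x$ | $(x-N)(x+N+\gamma+\delta+1)$ | $(n+q)/q$ |
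| III | $q$ | $(p+1,q,r+1)$ | $x$ | $(x+\gamma+1)(x+\delta)$ | $(n+p)/p$ |

## 3 Doubling dual Hahn polynomials: classification

Now let $\hat P_n=P_n(\hat y;\hat p,\hat q,\hat r)$ be a second set with arbitrary parameters. Here $\hat y=\hat\lambda(\hat x)+\hat p\hat q$, and $\hat x$ is an arbitrary function of $x$. The problem of [5] is to find all relations

$$a(n)P_n+b(n)P_{n+1}=\hat d(x)\hat P_n, \tag{3.1}$$

$$\hat a(n)\hat P_n+\hat b(n)\hat P_{n+1}=d(x)P_{n+1}. \tag{3.2}$$

Writing $R_n,\hat R_n$ in place of $P_n,\hat P_n$ only rescales the unknown sequences $a,b,\hat a,\hat b$.

We speak of a *double of length $m$* if (3.1) holds for $0\le n\le m$ and (3.2) holds for $0\le n<m$. The variable $x$ may range over any set on which $d$ and $\hat d$ do not vanish, $\hat y$ is not constant, and $y$ takes at least $m+2$ values. The two sets must be different: we exclude the case in which $\hat P_n$ is a constant multiple of $P_n$ for every $n\le m$.

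Assume that $m\ge6$. The analysis has three steps, and its outcome is Theorem 2.

*Step 1: reduction to (2.5).* All equalities between polynomials in $y$ in this step have degree at most $m+1$, so they hold identically.

By (3.1) for $n=0,1,2$, there are polynomials $F_k$ with

$$\hat d\,\hat y^k=F_k(y),\qquad \deg F_k\le k+1,\qquad k=0,1,2.$$

Since $F_1^2=F_0F_2$ and $\deg F_0\le1$, the quotient $\hat y=F_1/F_0$ is a polynomial in $y$. Its square $F_2/F_0$ has degree at most 3. Hence $\rho\hat y=y+\tau$ for some constants $\rho\ne0$ and $\tau$. The polynomials $K_n=\rho^n\hat P_n$ are then monic in $y$, and

$$K_{n+1}=\bigl(y+\tau+\rho\hat B(n)\bigr)K_n-\rho^2n\hat f(n-1)K_{n-1}. \tag{3.3}$$

By (3.2), $dP_1$ and $dP_2$ are polynomials in $y$ of degree at most 1 and 2. Since $(y+B(1))P_1-P_2=pqr\ne0$, the function $d$ is itself a polynomial. It is constant because $dy=dP_1$ has degree at most 1.

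If $\hat d$ were constant too, (3.1) would give $b(n)=0$ for all $n\le m$, which is the excluded case. So $\hat d$ is a non-zero multiple of $y-\kappa$ for some $\kappa$. Dividing (3.1) and (3.2) by their leading coefficients, we obtain (2.5).

*Step 2: the coefficients are polynomials in $n$.* By (2.4), the coefficient of $y^{n-1}$ in $P_n$ is $\sum_{k<n}B(k)$. By (3.3), that in $K_n$ is $\sum_{k<n}\bigl(\tau+\rho\hat B(k)\bigr)$. Comparing them in $K_n-h_nK_{n-1}=P_n$ gives $h_n=h(n)$ for $n\le m$, where

$$h(n)=\sum_{k=0}^{n-1}\bigl(\tau+\rho\hat B(k)-B(k)\bigr). \tag{3.4}$$

This is a polynomial in $n$ of degree at most 3, with $h(0)=0$. Its coefficient of $n^3$ is $\frac23(\rho-1)$.

Define the polynomial $g=B+\kappa-h$. Comparing (2.6) with (2.4) gives $g_n=g(n)$ and

$$g(n-1)\,h(n)=n(n-1+p)(n-1+q)(n-1+r) \tag{3.5}$$

for $n=0,\dots,m$; for $n=0$ both sides vanish. Both sides have degree at most 6, so (3.5) is an identity in $n$.

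*Step 3: counting degrees.* The sum $g+h$ is quadratic. If one of $g,h$ were cubic, both would be, contradicting (3.5). By (3.5) both are therefore quadratic, and so $\rho=1$. Their leading coefficients have sum 2 and product 1, so both equal 1. Since $h(0)=0$, unique factorization in (3.5) gives

$$h(n)=n(n-1+w),\qquad g(n)=(n+u)(n+v)$$

for some ordering $(u,v,w)$ of $(p,q,r)$. Also $\kappa=g(0)=uv$ and $\tau=h(1)=w$. This is the example of Proposition 1.

To identify the parameters of the second set, compare (2.7) with (3.3). The monic cubics $\hat f(n-1)$ and $g(n)h(n)/n$ agree at $n=1,2,3$, so they are equal. Hence $(\hat p,\hat q,\hat r)$ is an ordering of $(u+1,v+1,w)$.

If $\hat x-x$ or $\hat y-y$ is assumed constant, then $\rho=1$ already in Step 1. In that case (3.5) has degree at most 4, and the same argument works for $m\ge4$. Inserting the table in (2.9), we have proved the following.

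**Theorem 2** (Oste and Van der Jeugt). *Every double of length $m\ge6$ is one of the three below, up to a constant factor in each relation and a permutation of $(\hat p,\hat q,\hat r)$. If $\hat x-x$ or $\hat y-y$ is constant, $m\ge4$ suffices. Conversely, all three hold, in monic form, for every $n\ge0$ and every $x$. Throughout, $R_n=R_n(\lambda(x);\gamma,\delta,N)$.*

**dual Hahn I**, $\hat R_n=R_n(\hat\lambda(x-1);\gamma+1,\delta+1,N-1)$:

$$
\begin{gathered}
R_n-R_{n+1}=\frac{x(x+\gamma+\delta+1)}{N(\gamma+1)}\hat R_n,\\
-(n+1)(N-n+\delta)\hat R_n+(N-n-1)(n+\gamma+2)\hat R_{n+1}=N(\gamma+1)R_{n+1}.
\end{gathered}
$$

**dual Hahn II**, $\hat R_n=R_n(\lambda(x);\gamma,\delta,N-1)$:

$$
\begin{gathered}
(n-\delta-N)R_n-(n+\gamma+1)R_{n+1}=\frac{(x-N)(x+N+\gamma+\delta+1)}{N}\hat R_n,\\
(n+1)\hat R_n-(n-N+1)\hat R_{n+1}=NR_{n+1}.
\end{gathered}
$$

**dual Hahn III**, $\hat R_n=R_n(\lambda(x);\gamma+1,\delta-1,N)$:

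$$
\begin{gathered}
-(n-\delta-N)R_n+(n-N)R_{n+1}=\frac{(x+\gamma+1)(x+\delta)}{\gamma+1}\hat R_n,\\
-(n+1)\hat R_n+(n+\gamma+2)\hat R_{n+1}=(\gamma+1)R_{n+1}.
\end{gathered}
$$

Two conventions that are tacit in [5] are explicit here. The first is the permutation of $(\hat p,\hat q,\hat r)$. It does not change the polynomials $\hat P_n$, so no classification can distinguish the orderings. For instance, $p\leftrightarrow r$ is the reflection

$$(\gamma,\delta,x)\mapsto(-N-\delta-1,\,-N-\gamma-1,\,N-x).$$

The second is the range of $n$. Some lower bound on the length is necessary, since any two sets with $\hat\gamma+\hat\delta=\gamma+\delta$ and $\hat x=x$ admit relations (3.1), (3.2) for $n=0$. In [5], $n$ is treated as an indeterminate. The coefficients, in the normalization (2.1), are required to satisfy identically

$$
\begin{gathered}
a(n-1)\hat a(n-1)=C(n),\qquad b(n)\hat b(n-1)=A(n),\\
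a(n)\hat a(n-1)=\hat C(n),\qquad b(n)\hat b(n)=\hat A(n),\\
a(n)\hat b(n-1)+\hat a(n-1)b(n-1)+A(n)+C(n)=d\hat d-\lambda(x),\\
a(n)\hat b(n-1)+\hat a(n)b(n)+\hat A(n)+\hat C(n)=d\hat d-\hat\lambda(\hat x).
\end{gathered}
$$

Given a solution, we have $d\hat d=y-\kappa$ for a constant $\kappa$. Put $g_n=-a(n)\hat b(n-1)$ and $h_n=-\hat a(n-1)b(n-1)$. Then $g_0h_1=pqr\ne0$ and $g_0h_0=0$, so $h_0=0$. The six equations now show that (2.6) and (2.7) are the recurrences of $P_n$ and $\hat P_n$, so (2.5) holds for all $n$.

Thus Theorem 2 contains [5, Theorem 1] for every $N$. For $N\ge7$ and $\hat N\ge6$, its hypothesis with $m=6$ involves only the original polynomials (2.1).

## 4 Application: two-diagonal matrices

The problem can also be posed for finite matrices, without continuing the polynomials beyond degree $N$. Let $\hat N\in\{N-1,N\}$, and let $M$ be a two-diagonal matrix of order $N+\hat N+2$, with indices starting at 0. Denote the successive products $M_{i,i+1}M_{i+1,i}$ by $g_0,h_1,g_1,h_2,\dots$. Products falling outside the matrix are zero. Thus $h_0=h_{N+1}=0$, and also $g_N=0$ if $\hat N=N-1$.

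The matrix $M^2$ splits into two tridiagonal blocks, on the even and on the odd indices. We ask that these be, up to multiples of the identity, Jacobi matrices of two sets of dual Hahn polynomials:

$$
\begin{aligned}
g_n+h_n&=B(n)+\kappa, & g_{n-1}h_n&=nf(n-1), && 0\le n\le N,\\
g_n+h_{n+1}&=\hat B(n)+\hat\kappa,\quad & g_nh_n&=n\hat f(n-1), && 0\le n\le\hat N.
\end{aligned} \tag{4.1}
$$

For example, the matrix (1.1) multiplied by $\sqrt{-1}$ satisfies (4.1), with the coefficients (2.8) for $w=r$.

Subtracting the two equations on the left and summing gives $h_n=h(n)$ for $n\le\hat N+1$. Here $h$ is (3.4) with $\rho=1$ and $\tau=\hat\kappa-\kappa$. Hence $g_n=g(n)$ for $n\le N$, and (3.5) holds for $n=0,\dots,N$.

It also holds for $n=N+1$. The right side vanishes because $q=-N$. The left side vanishes because $g(N)=0$ if $\hat N=N-1$, and $h(N+1)=0$ if $\hat N=N$.

For $N\ge3$ we thus have at least five values of $n$. So (3.5) is an identity, and Step 3 gives (2.8). As $h$ is monic, (3.4) yields $\hat p+\hat q+\hat r=p+q+r+2$. The cubics $\hat f(n-1)$ and $g(n)h(n)/n$ therefore differ by a polynomial of degree at most 1, which vanishes at $n=1,2$. This proves the following.

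**Proposition 3.** *Let $N\ge3$. If (4.1) holds, then the products $g_n,h_n$ of $M$ are given by (2.8) for some ordering $(u,v,w)$ of $(p,q,r)$, and $(\hat p,\hat q,\hat r)$ is an ordering of $(u+1,v+1,w)$.*

With the second set of parameters unrestricted, the bound on $N$ is sharp. Take

$$(\gamma,\delta,N)=(0,1,2),\qquad(\hat\gamma,\hat\delta,\hat N)=(-5,11,1),\qquad(g_0,h_1,g_1,h_2)=(1,6,-8,-1).$$

Then (4.1) holds with $\kappa=1$ and $\hat\kappa=7$, but $h_1=6$ is none of $p,q,r$.

## 5 Conclusion

The three dual Hahn doubles are a single pair of relations, Proposition 1, written for three orderings of the parameters. The list is complete because the sum (3.4) is a polynomial in $n$, which by (3.5) must take exactly one linear factor from the cubic $f$.

The lists for Hahn and Racah polynomials, stated in [5] without proof, are not treated here. For those families the corresponding sum is in general a rational function of $n$, and its poles would also have to be analysed.

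## References

[1] Chihara T.S., *An introduction to orthogonal polynomials*, Gordon and Breach, New York, 1978.

[2] Costas-Santos R.S., Sánchez-Lara J.F., Extensions of discrete classical orthogonal polynomials beyond the orthogonality, arXiv:0710.4930.

[3] Crampé N., Morey L., Vinet L., Zaimi M., Contiguity relations for finite families of orthogonal polynomials in the Askey scheme, arXiv:2504.20802.

[4] Koekoek R., Lesky P.A., Swarttouw R.F., *Hypergeometric orthogonal polynomials and their $q$-analogues*, Springer, Berlin, 2010.

[5] Oste R., Van der Jeugt J., Doubling (dual) Hahn polynomials: classification and applications, *SIGMA* **12** (2016), 003, arXiv:1507.01821.

[6] Spiridonov V., Zhedanov A., Discrete Darboux transformations, the discrete-time Toda lattice, and the Askey–Wilson polynomials, *Methods Appl. Anal.* **2** (1995), 369–398.
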